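\documentclass[10pt,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\rp}{\bR^{(\pi)}}
\newcommand{\set}[1]{[\![#1]\!]}

\title{A Short Proof That Polar Coding Achieves the Uniform Rate Region of Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mahdavifar, El-Khamy, Lee and Kang proved that polar codes approach every point on the dominant face of the uniform rate region of an $m$-user binary-input multiple access channel, when only the successive cancellation order and the frozen positions are adapted to the target. We give a simpler proof. The order on a polarization base of length $L$ is found by one rule: while some user is more than $1/L$ below its target rate, postpone one of its bits. A user that has been postponed stays below its target, whereas a group of users decoded last cannot all be below their targets. Hence the rule stops. The resulting order is monotone, and its rate tuple lies within distance $\sqrt{m(m-1)}/L$ of the target, compared with the original bound $(m-1)\sqrt{m}/L$. Single-user polarization then gives codes of block length $N$ with complexity $O(N\log N)$ and frame error probability below $2^{-N^\beta}$, for any $\beta<1/2$.
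\end{abstract}

\begin{IEEEkeywords}
polar code, multiple access channel, dominant face, monotone chain rule, decoding order
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{P}{olar} codes, due to Ar{\i}kan \cite{Arikan}, attain the symmetric capacity of any binary-input discrete memoryless channel under successive cancellation decoding. On a multiple access channel (MAC), the corresponding goal is the \emph{uniform rate region}. Its corner points are reached by decoding one user after another, and its other points by time sharing or rate splitting \cite{GRU,Rimoldi}.

Several works ask whether the plain polar encoder already suffices. The joint polarization schemes of \cite{STY,AT2} attain the maximal sum-rate, but may miss much of the dominant face. For two terminals, in the dual source coding problem, Ar{\i}kan \cite{Arikan3} reached the whole face by interleaving the bits of the terminals in the decoding order. There the face is a segment, which can be swept in small steps. For $m$ users it has dimension up to $m-1$, and the difficulty is to meet all the target rates at once. Mahdavifar, El-Khamy, Lee and Kang \cite{MELK} did so by analyzing an order whose rate tuple is closest to the target. Wang and \c{S}a\c{s}o\u{g}lu \cite{WS} gave an argument by induction on $m$.

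The contribution of this paper is a shorter solution to this approximation problem. We give each user an integer delay, and increase the delay of any user whose rate is too low. The proof that this process stops takes a few lines and is modeled on the analysis of ascending auctions \cite{Bertsekas}. From it we derive the covering theorem \cite[Theorem 5 and Corollary 6]{MELK}, with a better constant, and the main coding theorem \cite[Theorem 10]{MELK}, for the same family of codes. Apart from elementary properties of mutual information, we assume only three standard single-user facts.

Section~\ref{sec:prelim} states these facts. Sections~\ref{sec:frame} and~\ref{sec:codes} describe the transformation and the codes of \cite{MELK}. The new argument is in Section~\ref{sec:face}, and the coding theorem follows in Section~\ref{sec:polar}. Section~\ref{sec:related} compares the proofs and credits the borrowed ideas, and Section~\ref{sec:end} concludes. The Appendix contains a sharper bound that the main proof does not need.

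\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation Convention}

We write $\set{n}=\{1,\dots,n\}$ and $x_i^j=(x_i,\dots,x_j)$. Users are indexed by $j\in\set{m}$, and $x[j]$ is a symbol of user $j$. For $\cB\subseteq\set{m}$, put $x[\cB]=(x[j])_{j\in\cB}$ and $\cB^c=\set{m}\setminus\cB$. The lengths $N=2^n$, $L=2^l$ and $K=2^k$ are powers of two. Information is measured in bits, and $\|\cdot\|$ is the Euclidean norm.

\subsection{Polar Codes}

Let $G=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ over $\mathbb{F}_2$. Its Kronecker powers are invertible. For a binary-input discrete memoryless channel $V$, let $I(V)$ be its mutual information under a uniform input, and let $Z(V)=\sum_y\sqrt{V(y|0)V(y|1)}$.

Take $S_1^K$ uniform on $\{0,1\}^K$ and send $S_1^KG^{\otimes k}$ through $K$ independent copies of $V$, with outputs $O_1^K$. The channel from $S_q$ to $(O_1^K,S_1^{q-1})$ is denoted by $V_K^{(q)}$. The following hold for every $V$, symmetric or not.
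\begin{enumerate}
\item[(P1)] The maximum-likelihood decision on a uniform input to $V$ errs with probability at most $Z(V)$ \cite{Arikan}.
\item[(P2)] Let $0<\gamma<1/2$. As $K\to\infty$, the fraction of $q\in\set{K}$ with $Z(V_K^{(q)})<1/2$ tends to $I(V)$ \cite{Arikan}, and so does the fraction with $Z(V_K^{(q)})\le 2^{-K^\gamma}$ \cite{AT}.
\item[(P3)] Multiplication by $G^{\otimes k}$ takes $O(K\log K)$ operations. So does successive cancellation decoding of $S_1^K$, given the likelihoods of the $K$ outputs \cite{Arikan}.
\end{enumerate}

\subsection{Uniform Rate Region}

Let $W$ be a discrete memoryless MAC with independent uniform binary inputs $X[1],\dots,X[m]$ and output $Y$. Put
$$
f(\cB)=I(X[\cB];Y,X[\cB^c]).
$$
The uniform rate region $\cU(W)$ consists of the nonnegative tuples $\bQ=(Q_1,\dots,Q_m)$ with
\begin{equation}
\label{region}
\sum_{j\in\cB}Q_j\le f(\cB)\qquad\text{for all }\cB\subseteq\set{m}.
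\end{equation}
Those with equality at $\cB=\set{m}$ form the dominant face $\cD(W)$.

\section{Multi-user Polar Transformation: Framework}
\label{sec:frame}

\subsection{MAC Polar Transformation}

In the transformation of length $N$, the $mN$ input bits $U_i[j]$ are independent and uniform. User $j$ sends $X_1^N[j]=U_1^N[j]G^{\otimes n}$, and the receiver observes $Y_1^N$. We label the bits by pairs $b=(i,j)$ and write $U_b=U_i[j]$.

A \emph{decoding order} $\pi$ is a linear order on the input bits. It is \emph{monotone} if the bits of each user appear with increasing $i$. Let $P_b$ be the tuple of bits that precede $U_b$. The \emph{bit-channel} $W_{\pi,b}$ is the channel from $U_b$ to $(Y_1^N,P_b)$.

A \emph{polarization base} is a transformation of a fixed length $L$ together with an order $\pi$. For $N=LK$, it induces an order $\pi^{(K)}$ at length $N$: each $U_i[j]$ in $\pi$ is replaced by the run $U_{(i-1)K+1}[j],\dots,U_{iK}[j]$.

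\subsection{Input-to-Output Mutual Information}

The rate tuple $\rp$ of a base has coordinates
\begin{equation}
\label{rate}
R_j^{(\pi)}=\frac1L\sum_{b\in\set{L}\times\{j\}} I(U_b;Y_1^L,P_b).
\end{equation}

\begin{lemma}
\label{last}
For every order $\pi$ and every $\cB\subseteq\set{m}$,
$$
\sum_{j\in\cB}R_j^{(\pi)}\le f(\cB).
$$
Equality holds if $\cB$ is \emph{decoded last}, that is, if all bits of the users in $\cB$ follow all bits of the users in $\cB^c$. In particular, $\rp\in\cD(W)$.
\end{lemma}

\begin{IEEEproof}
For a bit $b$ of a user in $\cB$, let $P_b'$ be the part of $P_b$ that belongs to users in $\cB$. Since $U_b$ is independent of $P_b'$,
$$
I(U_b;Y_1^L,P_b)\le I\bigl(U_b;Y_1^L,U_1^L[\cB^c]\bigm|P_b'\bigr),
$$
with equality if $\cB$ is decoded last. By the chain rule, the right-hand sides add up to $I(U_1^L[\cB];Y_1^L,U_1^L[\cB^c])$. This equals $Lf(\cB)$, because each encoder is a bijection and the $L$ channel uses are independent with uniform inputs. The last assertion follows since $\set{m}$ is always decoded last.
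\end{IEEEproof}

\section{MAC Polar Codes: Encoding and Decoding}
\label{sec:codes}

Fix $\beta<1/2$ and a base of length $L$ with order $\pi$. For $N=LK$, set
$$
\cT=2^{-N^\beta}/(mN).
$$
Let $\cG_N^{(j)}$ be the set of bits of user $j$ whose bit-channels under $\pi^{(K)}$ have $Z<\cT$. User $j$ places its message on these bits and multiplies by $G^{\otimes n}$, so its code rate is $|\cG_N^{(j)}|/N$. All other bits are frozen to independent uniform values known to the receiver. As in \cite{MELK}, the frame error probability is averaged over the messages and the frozen values.

The successive cancellation decoder visits the bits in the order $\pi^{(K)}$. A frozen bit receives its known value. An information bit receives the maximum-likelihood decision for its bit-channel, with the earlier decisions substituted for $P_b$.

\section{Achievable Points on the Dominant Face}
\label{sec:face}

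Fix $L$. Given \emph{delays} $\bt=(t_1,\dots,t_m)\in\mathbb{Z}^m$, assign the bit $U_i[j]$ to the \emph{round}
\begin{equation}
\label{round}
\left\lfloor\frac{t_j+i-1}{L}\right\rfloor .
\end{equation}
Sort the bits by round, then by $j$, then by $i$. This is a monotone order, and we write $R_j(\bt)$ for its rates \eqref{rate}. The delays describe only the receiver's schedule. All users still transmit over the same channel uses.

For example, $m=3$, $L=4$ and $\bt=(1,0,6)$ give the order
$$
\underbrace{U_1^3[1],\ U_1^4[2]}_{\text{round }0},\quad
\underbrace{U_4[1],\ U_1^2[3]}_{\text{round }1},\quad
\underbrace{U_3^4[3]}_{\text{round }2}.
$$
Increasing $t_2$ by one moves $U_4[2]$ to just after $U_4[1]$.

\begin{lemma}
\label{step}
Increasing $t_j$ by one raises $R_j(\bt)$ by at most $1/L$, and does not raise the rate of any other user.
\end{lemma}

\begin{IEEEproof}
Exactly one bit changes its round, namely the bit $U_i[j]$ for which $L$ divides $t_j+i$, and it moves to the next round. No other bit gains a predecessor, so no other mutual information in \eqref{rate} increases. The mutual information of the moved bit stays in $[0,1]$.
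\end{IEEEproof}

\begin{theorem}
\label{cover}
For every $\bQ\in\cU(W)$ there are delays $\bt$ with
$$
R_j(\bt)\ge Q_j-\frac1L\qquad\text{for all }j\in\set{m}.
$$
\end{theorem}

\begin{IEEEproof}
Start from $\bt=\boldsymbol{0}$. While some user $j$ has $R_j(\bt)<Q_j-1/L$, choose one such user and \emph{delay} it, that is, increase $t_j$ by one. It suffices to show that this stops.

Once user $j$ has been delayed, $R_j(\bt)<Q_j$ holds forever. Indeed, by Lemma~\ref{step}, the inequality holds right after each delay of $j$ and is preserved by the delays of other users.

Suppose that the process never stops, and let $\cB\neq\emptyset$ be the set of users delayed infinitely often. Their delays tend to infinity while the other delays stay bounded. So at some stage every user in $\cB$ has been delayed and, by \eqref{round}, $\cB$ is decoded last. Lemma~\ref{last} then gives
$$
f(\cB)=\sum_{j\in\cB}R_j(\bt)<\sum_{j\in\cB}Q_j,
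$$
which contradicts \eqref{region}.
\end{IEEEproof}

\begin{corollary}
\label{radius}
For every $\bQ\in\cD(W)$ there is a monotone order $\pi$ at length $L$ such that $|R_j^{(\pi)}-Q_j|\le (m-1)/L$ for all $j$, and
$$
\|\rp-\bQ\|\le\frac{\sqrt{m(m-1)}}{L}\le\frac{(m-1)\sqrt m}{L}.
$$
\end{corollary}

\begin{IEEEproof}
Take the order of Theorem~\ref{cover}. The numbers $a_j=1+L(R_j^{(\pi)}-Q_j)$ are nonnegative, and they add up to $m$ because $\rp$ and $\bQ$ both lie in $\cD(W)$. Hence $|a_j-1|\le m-1$ and $\sum_j(a_j-1)^2=\sum_ja_j^2-m\le m^2-m$.
\end{IEEEproof}

\section{MAC Polarization and Asymptotic Performance}
\label{sec:polar}

\subsection{MAC Polarization}

Under $\pi^{(K)}$, each bit of the base becomes a single-user polar transformation of length $K$. This is known \cite{Arikan3,MELK}, and we include a direct proof.

\begin{lemma}
\label{lift}
Let $b=(i,j)$ be a bit of the base, let $V=W_{\pi,b}$, and let $q\in\set{K}$. Up to a relabeling of outputs, the bit-channel of $U_{(i-1)K+q}[j]$ under $\pi^{(K)}$ is $V_K^{(q)}$.
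\end{lemma}

\begin{IEEEproof}
Write every sequence of length $N=LK$, row by row, as an $L\times K$ array. Let $A[h]$ be the input array of user $h$. The $mL$ input rows are labeled by the bits of the base, and $\pi^{(K)}$ reads them in the order $\pi$, each from left to right. Since $G^{\otimes n}=G^{\otimes l}\otimes G^{\otimes k}$, user $h$ transmits the array
$$
(G^{\otimes l})^{\mathsf T}\,C[h],\qquad\text{where } C[h]=A[h]\,G^{\otimes k}.
$$
The entries of $C[1],\dots,C[m]$ are independent and uniform. Their $c$-th columns are encoded by $G^{\otimes l}$ and sent over the $c$-th column of channel uses. Thus the $K$ columns are independent copies of the base.

Let $O_c$ consist of column $c$ of the output array and the $c$-th entries of the $C$-rows preceding row $b$. Then $O_1^K$ is the output of $K$ independent copies of $V$ whose input is the $C$-row $b$. That row is $S_1^KG^{\otimes k}$, where $S_1^K$ is the $A$-row $b$. Each $C$-row and the corresponding $A$-row determine one another, so $(O_1^K,S_1^{q-1})$ is a relabeling of $Y_1^N$ together with the predecessors of $S_q$ in $\pi^{(K)}$.
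\end{IEEEproof}

\subsection{Asymptotic Performance}

We can now prove the main theorem of \cite{MELK}.

\begin{theorem}
\label{main}
Let $W$ be an $m$-user binary-input discrete memoryless MAC, and let $\bQ\in\cD(W)$, $\epsilon>0$ and $\beta<1/2$. There is a polarization base, with a monotone order, for which the codes of Section~\ref{sec:codes} have the following properties.
\begin{enumerate}
\item As $N\to\infty$, their rate tuples converge to a point of $\cD(W)$ at distance less than $\epsilon$ from $\bQ$.
\item Their average frame error probability under successive cancellation decoding is less than $2^{-N^\beta}$.
\item Encoding and decoding take $O(N\log N)$ operations, for fixed $m$ and $\epsilon$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Fix $L=2^l\ge m/\epsilon$ and take $\pi$ from Corollary~\ref{radius}. Then $\|\rp-\bQ\|<\epsilon$, and $\rp\in\cD(W)$ by Lemma~\ref{last}.

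\emph{Rates.} Choose $\gamma$ with $\max\{\beta,0\}<\gamma<1/2$. Since $L$ is fixed, $2^{-K^\gamma}<\cT<1/2$ for all large $K$. By Lemma~\ref{lift} and (P2), the fraction of information bits in row $b$ tends to $I(W_{\pi,b})$. Averaging over the $L$ rows of user $j$ and using \eqref{rate}, we get $|\cG_N^{(j)}|/N\to R_j^{(\pi)}$.

\emph{Error probability.} The first wrong decision, if there is one, is made at an information bit whose predecessors are all correct. So a frame error implies that, for some information bit, the maximum-likelihood decision based on the true predecessors is wrong. All input bits are independent and uniform, so by (P1) each of these at most $mN$ events has probability less than $\cT$. Their union has probability less than $mN\cT=2^{-N^\beta}$.

\emph{Complexity.} Encoding is covered by (P3). The decoder works row by row, as in Lemma~\ref{lift}. For row $b$ it computes the likelihoods of $O_1,\dots,O_K$ under $W_{\pi,b}$ by direct summation over the inputs of the base. The cost per output depends only on $m$ and $L$. It then runs the single-user decoder, and multiplies the result by $G^{\otimes k}$ to obtain the $C$-row needed by later rows. By (P3), each of the $mL$ rows costs $O(K\log K)$.
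\end{IEEEproof}

\noindent\textbf{Remark.}
Theorem~\ref{cover} applies to every $\bQ\in\cU(W)$. Points below the dominant face are therefore approached by the same codes, after freezing surplus information bits.

\section{Related Works and Comparisons}
\label{sec:related}

\subsection{Comparison with the Original Proof}

The proof in \cite{MELK} takes an order minimizing $\|\rp-\bQ\|$ and forms a directed graph on the users from adjacent bits. It shows that each user below its target has a path to a user that is not. It then derives an inequality for each edge from the minimality of the distance, adds these along the path, and treats the users above their targets symmetrically. The version \cite{MELK2} carries this out for monotone orders.

We keep two elementary observations from that proof. Moving one bit changes a rate by at most $1/L$ (see \cite[Lemma 2]{MELK}, and \cite{Arikan3} for two users), and a group decoded last cannot lie entirely below its targets \cite[Lemma 3]{MELK}. The minimization, the graph, the path estimate and the symmetric case are all replaced by the invariant that a delayed user stays below its target. Since no error accumulates along a path, the bound on each user's shortfall drops from $(m-1)/L$ to $1/L$.

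Lemma~\ref{lift} is obtained in \cite{MELK} from a recursion on transition probabilities and an induction. Our proof uses instead the familiar description of a polar code as a generalized concatenated code \cite{Trifonov}.

\subsection{Polar Splitting}

The argument of \cite[Proposition 2]{WS} decodes a prefix of one user until the rate constraint of some group of other users becomes nearly tight. It then recurses on two smaller problems. These involve side information and partly decoded users, and their constraints hold only approximately, so the errors have to be followed through the recursion. No bound in terms of $L$ is stated there; see also the discussion in \cite[Section VII-B]{MELK}. Theorem~\ref{cover} needs no recursion, and keeps the same channel and target throughout.

\subsection{Rate Splitting and Auctions}

The orders defined by \eqref{round} cut each user into at most two runs. Two pieces per user also suffice in rate splitting \cite{GRU} and generalized time sharing \cite{Rimoldi}, and in the two-user orders of \cite{Arikan3}. Shifting users against one another appears, at the transmitters, in offset encoding \cite{SKM}.

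Raising one coordinate at a time while preserving a one-sided inequality is a classical method. It underlies auction algorithms \cite{Bertsekas} and the Oliker--Prussner iteration \cite{OP}. Our delays play the role of prices, and examining the coordinates that are raised infinitely often is a standard termination argument for auctions. What we add is the schedule \eqref{round}, which makes this method apply to decoding orders.

\section{Concluding Remarks}
\label{sec:end}

A decoding order for any target in the uniform rate region can be found by repeatedly delaying a user whose rate is too low. The argument uses no property of the base encoder other than its invertibility. The polar structure enters only when the base is extended to length $N$. Each step of the process requires the rates \eqref{rate}, and we make no claim that these can be computed efficiently when $L$ is large.

\appendix[A Sharper Covering Radius]

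The covering radius of \cite{MELK} is
$$
r=\max_{\bQ\in\cD(W)}\min_\pi\|\rp-\bQ\|,
$$
where $\pi$ ranges over all orders at length $L$. Running the process once more, in reverse, determines its worst-case value up to a constant factor.

\begin{theorem}
For every $\bQ\in\cD(W)$ there are delays $\bt$ with $|R_j(\bt)-Q_j|\le 1/L$ for all $j$. Hence $r\le\sqrt m/L$. If $2L\ge m-1$, then the channel $Y=X[1]\oplus\dots\oplus X[m]$ has $r\ge\sqrt{m-1}/(2L)$.
\end{theorem}

\begin{IEEEproof}
Start from the delays of Theorem~\ref{cover}. While some user has $R_j(\bt)>Q_j+1/L$, choose one such user and decrease $t_j$ by one. By Lemma~\ref{step}, this leaves $R_j(\bt)>Q_j$ and lowers no other rate. Thus the lower bounds of Theorem~\ref{cover} persist, and a user that has been chosen stays above its target.

Suppose that this never stops, and let $\cB\ne\emptyset$ be the set of users chosen infinitely often. Eventually all of them are above their targets and $\cB^c$ is decoded last. By Lemma~\ref{last} and \eqref{region}, the total rate of $\cB^c$ is then at least its total target. So $\sum_jR_j(\bt)>\sum_jQ_j$, although both sums equal $f(\set{m})$. This proves the upper bounds.

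For the stated channel, $\cD(W)$ is the set of nonnegative tuples with sum $1$. The output $Y_1^L$ is equivalent to the $L$ parities $U_i[1]\oplus\dots\oplus U_i[m]$. So the mutual information of $U_i[j]$ in \eqref{rate} is $1$ if this bit is the last of $U_i[1],\dots,U_i[m]$ in the order, and $0$ otherwise. Every $R_j^{(\pi)}$ is therefore a multiple of $1/L$. The point of $\cD(W)$ with $Q_1=\dots=Q_{m-1}=1/(2L)$ is at distance at least $\sqrt{m-1}/(2L)$ from all such tuples.
\end{IEEEproof}

\end{document}
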